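\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}

\title[Number fields generated by points on curves]{Number fields generated by points on curves and generalized discriminants}
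\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the points of any curve over $\Q$ of genus $g\ge1$ generate $\gg X^{(n-g+1)/(2n+2g-2)}$ $S_n$-fields of degree $n$ and discriminant at most $X$, for every large $n$ divisible by the index of the curve. The exponent tends to $1/2$. Earlier exponents, known for special curves, tend to at most $1/4$. In particular, we pass the limit $1/4+1/n$ that Lemke Oliver and Thorne proposed as a target for the rank growth of elliptic curves. The proof uses the discriminant of a linear system, formed on the curve itself, and a rigidity theorem: almost all divisors of a complete linear system of large degree have different residue fields, up to automorphisms of the curve. We also obtain exponents tending to $1/2$ for fields with arbitrarily large rank growth and for fields with a prescribed unramified extension.
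\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
In their work on Diophantine stability, Mazur and Rubin \cite{MR} proposed to study a curve $C$ over $\Q$ through the number fields $\Q(P)$ generated by its algebraic points. The basic quantitative problem is to count these fields. Call a field of degree $n$ an \emph{$S_n$-field} if its Galois closure has group $S_n$, and let $N_{n,C}(X)$ be the number of isomorphism classes of $S_n$-fields $K=\Q(P)$, $P\in C(\overline\Q)$, with $|\disc K|\le X$.

For $n=2$ this is a question about quadratic twists. Gouv\^ea and Mazur \cite{GM} constructed $X^{1/2-\eps}$ twists of an elliptic curve with a point of infinite order and a prescribed root number. For hyperelliptic curves of genus $g\geq2$, Granville \cite{Gra} conjectured that the number of twists with a nontrivial point grows like $X^{1/(g+1)}$.

Higher degrees were taken up by Lemke Oliver and Thorne \cite{LOT}. They proved that an elliptic curve gains rank, with a prescribed root number, over $\gg X^{c_n-\eps}$ $S_n$-fields, where $c_n$ tends to $1/4$ from below. Under strong hypotheses on $L$-functions or class groups they reached $\frac14+\frac1{2(n^2-n)}$. They regarded $\frac14+\frac1n$ as the most that the available methods could give, and left open how to close the gap to this value. Keyes \cite{Key} obtained exponents tending to $1/4$ for hyperelliptic curves. For superelliptic curves $y^m=f(x)$, Beneish and Keyes \cite{BK} obtained exponents tending to $1/m^2$, in general without control of the Galois group. In the opposite direction, the fields in question are expected to have density zero when $g\ge2$, see \cite{KS}, \cite{MT}.

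\medskip

In this paper we treat all curves of genus $g\ge1$ and all degrees $n\ge 2g+1$ that are divisible by the index of the curve. The divisibility is necessary for a point of degree $n$ to exist. For large $n$ we prove $N_{n,C}(X)\gg X^{\kappa}$ with
\begin{align}\label{ExpFormula}
\kappa=\frac{\textbf{number of sections}}{\textbf{degree of the discriminant}}=\frac{n-g+1}{2n+2g-2}.
\end{align}
For every admissible $n\geq 2g+1$ we prove the same bound with the numerator lowered by $2+\eps$. Thus the limiting exponent is $1/2$ for every curve. For elliptic curves we obtain $\frac12-\frac1n-\eps$. This improves on \cite{LOT} for all $n\ge5$ and exceeds $\frac14+\frac1n$ for all $n\ge9$, which answers their question in those degrees. For $n\ge10^6$ we obtain $X^{1/2}$, the exponent of Gouv\^ea and Mazur. We do not prove a matching upper bound, see Remark \ref{Rmk:Sharp}.

The starting point is an idea from the theory of dimer models. To find the degree of arctic curves, Piorkowski \cite{Pio} forms the discriminant of a linear family of sections directly on a Riemann surface, instead of projecting the zeros to a line and taking the discriminant of a polynomial. This removes an extraneous factor and leaves a form of degree $2n+2g-2$. The papers \cite{LOT}, \cite{Key}, \cite{BK} do project to a line, and we find that the same extraneous factor is responsible for the exponent $1/4$.

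\medskip

To reach \eqref{ExpFormula} one must also show that a field is not counted many times. On $\PP^1$ this is known through squarefree sieves for polynomial discriminants, see \cite{BSW} and the recent \cite{AGL}. We know of no such sieve in positive genus. For one-parameter families the corresponding statement is the diversity conjecture of Bilu and Luca \cite{BL16}. Our main technical result, Theorem \ref{Thm:Small}, avoids sieving for squarefree values. It says that, for almost all divisors of a complete linear system of large degree, every element of small height in the residue field is the value of a rational function of bounded degree on the curve.

\subsection{Overview of the paper}
In Section \ref{Sect:Fields} we describe the fields to be counted, state the main results, and explain the loss caused by projecting to a line.

In Section \ref{Sect:Disc} we construct the discriminant and the resultant of a linear system over $\Q$. They bound field discriminants and heights, respectively.

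In Section \ref{Sect:Mult} we study how often a field occurs. A short determinant argument gives a bound in every degree. The exact answer in large degree is derived from Theorem \ref{Thm:Small}.

In Section \ref{Sect:Results} we prove the counting theorem with local conditions. We then apply it to the rank growth of abelian varieties and to unramified extensions.

\section{Fields generated by points on curves}\label{Sect:Fields}
\subsection{Residue fields in a linear system}
A \emph{curve} is smooth, projective and geometrically connected over $\Q$. Its \emph{index} is the greatest common divisor of the degrees of its closed points. The following assumption is in force throughout.

\begin{hypothesis}\label{Hyp}
$C$ is a curve of genus $g\ge1$, and $L$ is a line bundle on $C$ of degree $n\ge2g+1$.
\end{hypothesis}

Such an $L$ exists whenever the index divides $n\geq 2g+1$. It is very ample. Put $r=n-g$ and fix a basis $s_0,\dots,s_r$ of $H^0(C,L)$. We represent $x\in\PP^r(\Q)$ by a primitive integer vector, and set $\|x\|=\max|x_i|$ and
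\begin{align*}
D_x=\operatorname{div}(x_0s_0+\dots+x_rs_r).
\end{align*}
We call $x$ \emph{generic} if $D_x$ is a single reduced closed point $P_x$ whose residue field $K_x$ is an $S_n$-field. We also regard $P_x$ as an element of $C(K_x)$. As $n\ge3$, the field $K_x$ has no nontrivial automorphism and no subfield other than $\Q$ and itself.

The monodromy group of the hyperplane sections of a projective curve is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Hence the nongeneric $x$ form a thin set in the sense of Serre. By \cite[Ch.~13]{Ser}, a thin set contains
\begin{align}\label{Thin}
O(H^{r+1/2}\log H)
\end{align}
points with $\|x\|\le H$, whereas the total number of points is asymptotic to $2^rH^{r+1}/\zeta(r+1)$.

Let $A(C)$ be the least integer $A\ge2$ such that $\Q(C)=\Q(t,u)$ for nonconstant functions $t,u$ of degree at most $A$. Then $C$ is birational to a curve of bidegree at most $(A,A)$ in $\PP^1\times\PP^1$, so $g\le(A(C)-1)^2$. For an elliptic curve, $A(C)\le3$.

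\begin{theorem}\label{Thm:Main}
Under Hypothesis \ref{Hyp} the following hold as $X\to\infty$.
\begin{enumerate}[(i)]
\item For every $\eps>0$ we have $N_{n,C}(X)\gg X^{\frac{n-g-1}{2n+2g-2}-\eps}$.
\item If $n\ge10^4A(C)^4$, then $N_{n,C}(X)\gg X^{\frac{n-g+1}{2n+2g-2}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is contained in Theorem \ref{Thm:Local}.
\end{proof}

Part (ii) rests on a description of the coincidences among the fields $K_x$. Let $\Gamma$ be the group of $\sigma\in\Aut_\Q(C)$ with $\sigma^*L\cong L$. It is finite, see Section \ref{Sect:Maps}.

\begin{theorem}\label{Thm:Distinct}
Let $n\ge10^4A(C)^4$. All but $O(H^{r+2/3})$ of the points $x$ with $\|x\|\le H$ are generic and have the following property: if $x'$ is generic and $\|x'\|\le H$, then
\begin{align*}
K_{x'}\cong K_x\quad\Longleftrightarrow\quad D_{x'}=\sigma_*D_x\ \text{ for some }\sigma\in\Gamma.
\end{align*}
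In particular, the number of isomorphism classes of fields $K_x$ with $x$ generic and $\|x\|\le H$ has order of magnitude $H^{r+1}$. If $\Gamma$ is trivial, it is asymptotic to $2^rH^{r+1}/\zeta(r+1)$.
\end{theorem}
\begin{proof}
See Section \ref{Sect:Maps}.
\end{proof}

We have not tried to optimize the threshold on $n$.

\subsection{The cost of projecting to a line}
Let $t\in\Q(C)$ have degree $\gamma$, and suppose that $t(P_x)$ generates $K_x$. The minimal polynomial of $t(P_x)$ has coefficients of size $\|x\|^\gamma$, so its discriminant bounds $\disc K_x$ by $\|x\|^{\gamma(2n-2)}$. For $\gamma=2$, the $H^{n-g+1}$ available divisors then lead to an exponent close to $1/4$.

The polynomial discriminant vanishes when two points of $D_x$ collide, but also when two different points have the same image under $t$. Only collisions of the first kind, taken modulo a prime, can cause ramification in $K_x$. The discriminant of \cite{Pio} detects only these, and its degree does not involve $\gamma$.

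\begin{remark}\label{Rmk:Sharp}
For $g\ge2$ we expect \eqref{ExpFormula} to be the true exponent for the fields arising from a fixed $L$, on the heuristic ground that the discriminant rarely has a large square factor. For the hyperelliptic pencil, with two sections and $n=2$, the ratio in \eqref{ExpFormula} is Granville's exponent $1/(g+1)$. We do not prove this expectation. For elliptic curves the true number of fields is expected to be much larger than $X^{1/2}$, see \cite{LOT}.
\end{remark}

\section{Discriminants and resultants of linear systems}\label{Sect:Disc}
The two forms in this section are versions over $\Q$ of the $\boldsymbol\eta$-discriminant and the $(\boldsymbol\eta,\boldsymbol\nu)$-resultant of \cite{Pio}, which are constructed there from theta functions. Their degrees are classical, cf.~\cite{GKZ}, and the first is related to Vojta's arithmetic discriminant \cite{Voj}. We give algebraic constructions because we need integrality.

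For an integer polynomial $G$, let $\|G\|$ be the largest absolute value of a coefficient. For a number field $K$, let $H_K$ be the multiplicative Weil height relative to $K$, that is, the absolute height raised to the power $[K:\Q]$. Implied constants may depend on the curves, bundles, bases and functions that have been fixed, and on $n$, $A$, $c$, $\eps$. They never depend on $x$, $K$, $H$ or $X$.

Let $\cD\subset C\times\PP^r$ be the zero divisor of the section $\sum x_is_i$ of $L\boxtimes\OO(1)$. The projection $\pi\colon\cD\to\PP^r$ is finite and flat of degree $n$, with fibres $D_x$.

\subsection{The discriminant}
\begin{proposition}\label{Prop:Disc}
There is a form $\Delta\in\Z[x_0,\dots,x_r]$ of degree $2n+2g-2$ which vanishes exactly when $D_x$ is not reduced, and such that $\disc K_x$ divides $\Delta(x)$ for every generic $x$. Consequently,
\begin{align}\label{DiscBound}
|\disc K_x|\ll\|x\|^{2n+2g-2}.
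\end{align}
\end{proposition}
\begin{proof}
Push the sequence $0\to L^{-1}\boxtimes\OO(-1)\to\OO\to\OO_\cD\to0$ forward to $\PP^r$. With $\mathcal B=\pi_*\OO_\cD$, we obtain the exact sequence of vector bundles
\begin{align*}
0\to\OO\to\mathcal B\to H^1(C,L^{-1})\otimes\OO(-1)\to H^1(C,\OO_C)\otimes\OO\to0.
\end{align*}
By Riemann--Roch, $h^1(L^{-1})=n+g-1$. Hence $\det\mathcal B\cong\OO(-(n+g-1))$. The determinant of the trace form of the algebra $\mathcal B$ is a section of $(\det\mathcal B)^{-2}$, and so it is a form $\Delta$ of degree $2n+2g-2$. It vanishes exactly where the fibre of $\mathcal B$ is not \'etale.

For a suitable integer $N\geq 1$, the locally free algebra $\mathcal B$ and the isomorphism describing its determinant extend to $\PP^r$ over $\Z[1/N]$. A primitive vector $x$ defines a $\Z[1/N]$-point of $\PP^r$ and trivializes $\OO(1)$ along it. If $x$ is generic, the pullback of $\mathcal B$ is a $\Z[1/N]$-order in $K_x$ whose discriminant is $\Delta(x)$ up to a unit. Thus $\disc K_x$ divides $\Delta(x)$ in $\Z[1/N]$. Finally, the exponent of a prime in the discriminant of a field of degree $n$ is bounded in terms of $n$. Multiplying $\Delta$ by a fixed power of $N$ therefore gives integral coefficients and divisibility in $\Z$.
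\end{proof}

\subsection{The resultant}
\begin{proposition}\label{Prop:Res}
Let $t\in\Q(C)$ be nonconstant of degree $\gamma$. There is a polynomial $F_t(x;T)$ with integer coefficients, homogeneous of degree $\gamma$ in $x$ and of degree at most $n$ in $T$, with the following property. For every nonzero $x\in\overline\Q^{\,r+1}$, the polynomial $F_t(x;T)$ is a nonzero multiple of $\prod(T-t(P))$, where $P$ runs with multiplicity over the points of $D_x$ that are not poles of $t$. Moreover, for generic $x$,
\begin{align}\label{HeightBound}
H_{K_x}(t(P_x))\ll\|x\|^\gamma.
\end{align}
If $n>\gamma$, then $t(P_x)$ generates $K_x$, and $F_t(x;T)$ is irreducible of degree $n$.
\end{proposition}
\begin{proof}
The map $t\times\mathrm{id}\colon C\times\PP^r\to\PP^1\times\PP^r$ is finite and flat of degree $\gamma$. The norm of $\sum x_is_i$ along it is a section of $\OO(n)\boxtimes\OO(\gamma)$ whose divisor on $\PP^1\times\{x\}$ is $t_*D_x$. Dehomogenizing and clearing denominators gives $F_t$.

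Let $x$ be generic. If $P_x$ is a pole of $t$, the height in \eqref{HeightBound} equals $1$. Otherwise $F_t(x;T)$ is a multiple of the characteristic polynomial of $t(P_x)\in K_x$. The height is then the Mahler measure of the primitive part of $F_t(x;T)$, which is $\ll\|F_t(x;\cdot)\|\ll\|x\|^\gamma$, see \cite[\S1.6]{BG}. If $n>\gamma$, then $P_x$ does not lie in a fibre of $t$ over $\PP^1(\Q)$. Hence $t(P_x)$ is finite and irrational, and it generates $K_x$.
\end{proof}

\section{Multiplicity of fields}\label{Sect:Mult}
\subsection{Arbitrary degree}
We begin with a bound that is uniform in the field. The proof is the $p$-adic determinant method of Heath-Brown \cite{HB}, which was carried over to number fields in \cite{Bro}.

\begin{proposition}\label{Prop:Mult}
For any field $K$ of degree $n$, the number of generic $x$ with $\|x\|\le H$ and $K_x\cong K$ is $O(H^{2+\eps})$.
\end{proposition}
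\begin{proof}
Fix a nonconstant $t\in\Q(C)$, of degree $\gamma$, and an integer $k$ with $d=\gamma k\ge2g+1$. The bundle $t^*\OO(k)$ defines an embedding $\iota\colon C\to\PP^{m-1}$, $m=d-g+1$, as a nondegenerate curve of degree $d$. Each $x$ to be counted gives a point $P\in C(K)$, which determines $x$. By functoriality of heights and \eqref{HeightBound},
\begin{align*}
H_K(\iota(P))\ll H_K(t(P))^k\ll H^d.
\end{align*}

Fix a prime $p$ such that the closure of $\iota(C)$ over $\Z_p$ is smooth. Let $\fp$ be a prime of $K$ above $p$, of norm $q\le p^n$. By smoothness, the points of $C(K)$ fall into $O(q^\nu)$ classes modulo $\fp^\nu$. In one class, normalize a coordinate that is a $\fp$-adic unit to be $1$. All coordinates are then power series over $\OO_{K,\fp}$ in a local parameter $z\in\fp^\nu$.

Take $m$ of our points in this class, with parameters $z_1,\dots,z_m$. The determinant of their coordinates is an alternating power series in the $z_i$. It is therefore divisible by $\prod_{i<j}(z_i-z_j)$, and hence by $\fp^{\nu m(m-1)/2}$. If it is nonzero, the product formula gives $q^{\nu m(m-1)/2}\ll H^{dm}$.

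Choose $\nu\geq1$ minimal with $q^\nu>c_1H^{2d/(m-1)}$, where $c_1$ is a large constant. Then all these determinants vanish. Our points in each class thus lie in a hyperplane, and there are at most $d$ of them. The total is $O(q^\nu)=O(H^{2d/(d-g)})$, and it remains to take $k$ large.
\end{proof}

\subsection{Large degree}
We now show that the small elements of $K_x$ usually come from the curve.

\begin{hypothesis}\label{HypLarge}
$A\ge2$ is an integer, $t\in\Q(C)$ is nonconstant of degree at most $A$, and $n\ge\max\{10^4A^4,10g\}$.
\end{hypothesis}

\begin{theorem}\label{Thm:Small}
Assume Hypothesis \ref{HypLarge} and fix $c\ge1$. All but $O(H^{r+2/3})$ of the points $x$ with $\|x\|\le H$ are generic and have the following property: every $\beta\in K_x$ with $H_{K_x}(\beta)\le cH^A$ equals $\varphi(P_x)$ for some $\varphi\in\Q(C)$ of degree at most $5A^2$.
\end{theorem}

Put $e=5A$ and $\alpha_x=t(P_x)$. The proof considers an irreducible relation $G(\alpha_x,\beta)=0$ of small height. If $G$ has large degree, we find a second relation, and the two together leave few possibilities for $x$. Describing a number field by a few small equations is an idea used by Couveignes \cite{Cou}. If $G$ has small degree, then its height is a tiny power of $H$, and we can apply Hilbert's irreducibility theorem to all such $G$ at once.

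We use three known results.
\begin{itemize}
\item \emph{Siegel's lemma} (Bombieri--Vaaler, see \cite[Thm.~2.9.19]{BG}). If $[K:\Q]=n<N$ and $v\in K^N$ is nonzero, there is a nonzero $y\in\Z^N$ with $\sum y_iv_i=0$ and $\max|y_i|\ll_{N}H_K(v)^{1/(N-n)}$. The constant does not depend on $K$.
\item \emph{Gelfond's inequality} \cite[Lem.~1.6.11]{BG}. If $G_1$ divides $G_2\neq0$ in $\Z[T,U]$, then $\|G_1\|\ll\|G_2\|$, with a constant depending only on $\deg G_2$.
\item \emph{Uniform Hilbert irreducibility} (\cite[Thm.~1.1]{PS}, refining \cite{Wal}). If $\Phi\in\Z[\Lambda,Y]$ is irreducible and has positive degree in $Y$, then $\Phi(l,Y)$ is irreducible over $\Q$ for all but $O((1+\log\|\Phi\|)^6H^{1/2})$ integers $|l|\le H$. The constant depends only on $\deg\Phi$.
\end{itemize}

\begin{lemma}\label{Lem:Siegel}
Let $K$ have degree $n$, and let $\alpha,\beta\in K$ satisfy $H_K(\alpha),H_K(\beta)\ll H^A$. Fix integers $a,b\ge0$ with $N=(a+1)(b+1)\ge2n$. Then there is a nonzero $G\in\Z[T,U]$ of bidegree at most $(a,b)$ with
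\begin{align*}
G(\alpha,\beta)=0,\qquad\|G\|\ll H^{2A(a+b)/N}.
\end{align*}
In particular, $G$ lies in a set of $O(H^{2A(a+b)})$ polynomials that does not depend on $K,\alpha,\beta$.
\end{lemma}
\begin{proof}
Apply Siegel's lemma to $v=(\alpha^i\beta^j)_{0\le i\le a,\,0\le j\le b}$. Its height is $H_K(\alpha)^aH_K(\beta)^b\ll H^{A(a+b)}$, and $N-n\ge N/2$.
\end{proof}

\begin{lemma}\label{Lem:Hilbert}
Assume Hypothesis \ref{HypLarge}. Let $G\in\Z[T,U]$ be nonzero, of bidegree at most $(e,e)$, with $\|G\|\ll H$. For all but $O(H^{r+1/2}(\log H)^6)$ generic $x$ with $\|x\|\le H$, every root of $G(\alpha_x,U)$ in $K_x$ equals $\varphi(P_x)$ for a root $\varphi\in\Q(C)$ of $G(t,U)$. The implied constant is independent of $G$.
\end{lemma}
\begin{proof}
Since $\alpha_x$ has degree $n>e$, the leading coefficient of $G$ with respect to $U$ does not vanish at $\alpha_x$. So every root of $G(t,U)$ in $\Q(C)$ is regular at $P_x$, and we may assume $\deg_UG\ge1$.

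Discard the point $(1:0:\dots:0)$, and fix integers $x_1,\dots,x_r$ of size at most $H$, not all zero. It suffices to show that there are $O(H^{1/2}(\log H)^6)$ exceptions among the generic points $x=(l,x_1,\dots,x_r)$ with $|l|\le H$. We may assume that there is at least one such generic point.

Set $\lambda=-(x_1s_1+\dots+x_rs_r)/s_0\in\Q(C)$. For a generic $x$ in our pencil, $P_x$ is not a zero of $s_0$. Otherwise $D_x=\operatorname{div}s_0$ by comparison of degrees, and $x=(1:0:\dots:0)$. Hence the pencil has no base point, $[\Q(C):\Q(\lambda)]=n$, and $\lambda(P_x)=l$.

Let $F(\Lambda,T)=F_t(\Lambda,x_1,\dots,x_r;T)$. By Proposition \ref{Prop:Res} we have $F(\lambda,t)=0$, and $F(l,T)$ is irreducible of degree $n$ whenever $x$ is generic. It follows that $F$ is irreducible of degree $n$ over $\Q(\Lambda)$. Thus $\Q(C)=\Q(\lambda,t)$, and the roots $t_1,\dots,t_n$ of $F(\lambda,T)$ are the conjugates of $t$ over $\Q(\lambda)$.

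The polynomial $G(t,U)$ has at most $e$ roots $\psi$ in an algebraic closure of $\Q(C)$. For each of them, $\Q(\lambda,t,\psi)$ has degree at most $ne$ over $\Q(\lambda)$. So $\psi+kt$ is a primitive element of this extension for all but at most $(ne)^2$ integers $k$. Choose $0\le k\le n^2e^3$ that works for every $\psi$, and define
\begin{align*}
\Phi(\Lambda,Y)=\Res_T\big(F(\Lambda,T),\,G(T,Y-kT)\big)\in\Z[\Lambda,Y].
\end{align*}
Then $\deg\Phi=O(1)$ and $\log\|\Phi\|=O(\log H)$. Up to a power of the leading coefficient of $F$, the polynomial $\Phi(\lambda,Y)$ equals $\prod_iG(t_i,Y-kt_i)$. In particular $\Phi\ne0$.

Let $\Phi_j$ be the irreducible factors of $\Phi$ of positive degree in $Y$. By the product expression, $\Phi_j(\lambda,Y)$ is a multiple of the minimal polynomial over $\Q(\lambda)$ of $\psi_j+kt$, for some root $\psi_j$ of $G(t,U)$. Our choice of $k$ gives
\begin{align}\label{DegPhi}
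\deg_Y\Phi_j=n\,[\Q(C)(\psi_j):\Q(C)].
\end{align}
By Gelfond's inequality and uniform Hilbert irreducibility, we may exclude $O(H^{1/2}(\log H)^6)$ values of $l$ and assume two things: $\Phi(l,Y)\neq0$, and each $\Phi_j(l,Y)$ is irreducible of degree $\deg_Y\Phi_j$.

Now let $x=(l,x_1,\dots,x_r)$ be generic, and let $\beta\in K_x$ satisfy $G(\alpha_x,\beta)=0$. Then $\beta+k\alpha_x$ is a root of $\Phi(l,Y)$, hence of some $\Phi_j(l,Y)$. This root has degree at most $n$ over $\Q$. By \eqref{DegPhi}, $\deg_Y\Phi_j=n$ and $\psi_j\in\Q(C)$. Evaluating $\Phi_j(\lambda,\psi_j+kt)=0$ at $P_x$ shows that $\psi_j(P_x)+k\alpha_x$ is also a root of $\Phi_j(l,Y)$ in $K_x$. As $K_x$ has no nontrivial automorphism, an irreducible polynomial of degree $n$ has at most one root in it. Therefore $\beta=\psi_j(P_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Small}]
By \eqref{Thin} we may restrict to generic $x$. Write $\alpha=\alpha_x$. By Proposition \ref{Prop:Res}, $\alpha$ generates $K_x$ and $H_{K_x}(\alpha)\ll H^A$. Let $\beta$ be as in the theorem.

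Apply Lemma \ref{Lem:Siegel} with $a=b=\lfloor\sqrt{2n}\rfloor$. Let $G\in\Z[T,U]$ be a primitive irreducible factor of the resulting polynomial with $G(\alpha,\beta)=0$. There are $O(H^{4A\sqrt{2n}})$ possibilities for $G$. We distinguish two cases.

\medskip
\noindent\textbf{Large degree.} Suppose that $\deg_UG>e$. Apply Lemma \ref{Lem:Siegel} again, with $a=\lfloor2n/(e+1)\rfloor$ and $b=e$. We obtain a polynomial $G'$ vanishing at $(\alpha,\beta)$, for which there are $O(H^{4n/5+10A^2})$ possibilities. Since $\deg_UG'\le e$, it is not divisible by $G$. Hence $G$ and $G'$ have $O(1)$ common zeros. Each value of $\alpha$ comes from at most $A$ geometric points of $C$, and so from at most $A$ generic $x$. If $\deg_TG>e$, we argue in the same way with $a$ and $b$ exchanged.

Hypothesis \ref{HypLarge} gives $A\le\sqrt n/200$ and $r\ge0.9\,n$. Thus
\begin{align*}
4A\sqrt{2n}+\tfrac45n+10A^2\le0.83\,n\le r,
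\end{align*}
and this case occurs for $O(H^r)$ points $x$.

\medskip
\noindent\textbf{Small degree.} Suppose that $G$ has bidegree at most $(e,e)$. Put $a=\lfloor(n-1)/(2e)\rfloor$. Then $a+1\ge n/(2e)$, and so $(a+1)^2\ge2n$. Lemma \ref{Lem:Siegel} with $b=a$ yields a polynomial $G''$ vanishing at $(\alpha,\beta)$ with
\begin{align*}
\|G''\|\ll H^{4A/(a+1)}\le H^{40A^2/n}.
\end{align*}
The $n$ conjugates of $(\alpha,\beta)$ are distinct common zeros of $G$ and $G''$. By B\'ezout's theorem on $\PP^1\times\PP^1$, coprime polynomials of these bidegrees have at most $2ea<n$ common zeros. Hence $G$ divides $G''$, and $\|G\|\ll H^{40A^2/n}$ by Gelfond's inequality.

The polynomial $G$ has at most $(e+1)^2\le\frac{121}4A^2$ coefficients. The number of possible $G$ is therefore
\begin{align*}
\ll H^{1210A^4/n}\le H^{1/8}.
\end{align*}
Apply Lemma \ref{Lem:Hilbert} to each of them. Outside a set of $O(H^{r+5/8}(\log H)^6)=O(H^{r+2/3})$ points $x$, we get $\beta=\varphi(P_x)$ with $\varphi\in\Q(C)$ and $G(t,\varphi)=0$. By Gauss's lemma at each place of $\Q(C)$, the degree of $\varphi$ is at most the height of the polynomial $G(t,U)$ over $\Q(C)$. This height is at most $e\deg t\le5A^2$.
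\end{proof}

\subsection{Small points come from morphisms}\label{Sect:Maps}
Applying Theorem \ref{Thm:Small} to two coordinates gives a statement about points on a second curve.

\begin{corollary}\label{Cor:Maps}
Assume Hypothesis \ref{HypLarge}. Let $C'$ be a curve with $\Q(C')=\Q(t',u')$, where $t',u'$ are nonconstant of degree at most $A$. Let $x$ have the property in Theorem \ref{Thm:Small}. If $P'\in C'(K_x)$ generates $K_x$, and $t'(P')$ and $u'(P')$ have relative height at most $cH^A$, then $P'=f(P_x)$ for a nonconstant morphism $f\colon C\to C'$ over $\Q$ of degree at most $5A^2$.
\end{corollary}
\begin{proof}
Let $\Psi(t',u')=0$ be the irreducible relation between $t'$ and $u'$. It has bidegree at most $(A,A)$. Since $P'$ has degree $n>A$, the values $t'(P')$ and $u'(P')$ are finite and irrational. They equal $\varphi(P_x)$ and $\chi(P_x)$ for nonconstant functions $\varphi,\chi\in\Q(C)$ of degree at most $5A^2$.

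The function $\Psi(\varphi,\chi)$ has degree at most $10A^3<n$ and vanishes at $P_x$, so it is zero. Thus $t'\mapsto\varphi$, $u'\mapsto\chi$ defines a nonconstant morphism $f$, of degree at most $\deg\varphi$. The points $f(P_x)$ and $P'$ have the same image on the plane curve $\Psi=0$. This image has degree $n$, while the plane curve has fewer than $A^2$ singular points. So the image is a smooth point, and $f(P_x)=P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Distinct}]
We first note that there are only finitely many nonconstant $f\colon C\to C$ of bounded degree with $f_*L\cong L$, where $f_*$ is the push-forward of divisor classes. For $g\ge2$, every such $f$ is an automorphism. For $g=1$, choose an origin over $\overline\Q$. Then $f$ is one of finitely many isogenies followed by a translation, and the condition $f_*L\cong L$ determines the translation up to $n$-torsion. In particular, $\Gamma$ is finite.

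Put $A=A(C)$ and $\Q(C)=\Q(t,u)$ with $t,u$ of degree at most $A$. Hypothesis \ref{HypLarge} holds because $g\le A^2$. Choose $c$ larger than the constants in \eqref{HeightBound} for $t$ and $u$, and let $x$ have the property in Theorem \ref{Thm:Small}.

Suppose that $K_{x'}\cong K_x$ and $\|x'\|\le H$. Corollary \ref{Cor:Maps}, with $C'=C$ and $P'=P_{x'}$, gives $D_{x'}=f_*D_x$ with $\deg f\le5A^2$. Hence $f_*L\cong L$, and $f$ belongs to a fixed finite set. If $\deg f=1$, then $f\in\Gamma$.

If $\deg f\ge2$, the map $x\mapsto x'$ is induced by the norm of sections along $f$. It is given by forms of degree $\deg f$ without a common nontrivial zero over $\overline\Q$. Therefore $\|x\|^2\ll\|x'\|\le H$, which happens for only $O(H^{(r+1)/2})$ points $x$. We add these to the exceptional set. The converse implication is clear, and the counting statements follow.
\end{proof}

\begin{remark}
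Mazur and Rubin \cite{MR} ask to what extent the fields $\Q(P)$ determine a curve. Corollary \ref{Cor:Maps} answers a version of this question in which heights are recorded. If there is no nonconstant morphism $C\to C'$ and $n$ is large, then almost none of the fields $K_x$ is generated by a point of $C'$ of comparable height. It says nothing about points of $C'$ of much larger height.
\end{remark}

\section{Results on number fields}\label{Sect:Results}
\subsection{Counting with local conditions}
A \emph{local condition} is a set of the form
\begin{align*}
\mathcal U=\{x\in\PP^r(\Q)\colon x\in\mathcal U_v\text{ for all }v\in S\},
\end{align*}
where $S$ is a finite set of places and each $\mathcal U_v\subset\PP^r(\Q_v)$ is open and nonempty. Counting primitive vectors in a cone and a congruence class shows that $\mathcal U$ contains $\gg H^{r+1}$ points with $\|x\|\le H$. For $\eps>0$ put
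\begin{align*}
\kappa(n,C)=\begin{cases}\dfrac{n-g+1}{2n+2g-2}&\text{if }n\ge10^4A(C)^4,\\[2ex]\dfrac{n-g-1}{2n+2g-2}-\eps&\text{otherwise.}\end{cases}
\end{align*}
In both cases $\kappa(n,C)\ge\frac12-\frac g{n+g-1}-\eps$.

\begin{theorem}\label{Thm:Local}
Assume Hypothesis \ref{Hyp}. Let $\mathcal U$ be a local condition and $\mathcal T\subset\PP^r(\Q)$ a thin set. Then the generic points $x\in\mathcal U\setminus\mathcal T$ give $\gg X^{\kappa(n,C)}$ isomorphism classes of fields $K_x$ with $|\disc K_x|\le X$. The constant may depend on $\mathcal U$ and $\mathcal T$.
\end{theorem}
\begin{proof}
Let $H=c_2X^{1/(2n+2g-2)}$. If $c_2>0$ is small enough, \eqref{DiscBound} gives $|\disc K_x|\le X$ for all generic $x$ with $\|x\|\le H$. By \eqref{Thin}, there are $\gg H^{n-g+1}$ such points in $\mathcal U\setminus\mathcal T$. Each field occurs $O(H^{2+\eps})$ times by Proposition \ref{Prop:Mult}. If $n\ge10^4A(C)^4$, we remove the $O(H^{r+2/3})$ exceptions of Theorem \ref{Thm:Distinct}. Each field then occurs at most $|\Gamma|$ times.
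\end{proof}

\subsection{Rank growth}
The following lemma is a form of the Manin--Dem'janenko argument, see \cite[Ch.~5]{Ser}.

\begin{lemma}\label{Lem:Rank}
Let $Q\in C(\Q)$ and $L=\OO(nQ)$. Let $\cA$ be an abelian variety over $\Q$, and let $a_1,\dots,a_R\colon C\to\cA$ be $\Z$-linearly independent morphisms over $\Q$ with $a_i(Q)=0$. Then $\rk\cA(K_x)\ge\rk\cA(\Q)+R$ for all but finitely many generic $x$.
\end{lemma}
\begin{proof}
For $m\in\Z^R$ put $b_m=\sum m_ia_i$. Let $\Theta$ be a symmetric ample line bundle on $\cA$, with canonical height $\hat h$. Let $h$ be a logarithmic height on $C$ attached to $Q$. As $h(P)\to\infty$, the quadratic forms $m\mapsto\hat h(b_m(P))/h(P)$ converge coefficientwise to $m\mapsto\deg b_m^*\Theta$. This is a rational quadratic form that is positive on $\Z^R\setminus\{0\}$, so it is positive definite. By Northcott's theorem, for all but finitely many generic $x$ none of the points $b_m(P_x)$, $m\ne0$, is torsion.

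Each $b_m$ factors through the Jacobian, and $D_x$ is linearly equivalent to $nQ$. Hence the trace of $b_m(P_x)$ from $K_x$ to $\Q$ is zero. If $b_m(P_x)$ were rational, it would thus be killed by $n$. So the points $a_i(P_x)$ are independent modulo $\cA(\Q)$.
\end{proof}

\begin{theorem}\label{Thm:Elliptic}
Let $E$ be an elliptic curve over $\Q$, let $n\ge3$, and let $w\in\{\pm1\}$. The number of $S_n$-fields $K$ with $|\disc K|\le X$, $\rk E(K)>\rk E(\Q)$ and root number $w(E/K)=w$ is
\begin{align*}
\gg X^{\frac12-\frac1n-\eps}\quad\text{for every }n\geq 3,\qquad\qquad\gg X^{\frac12}\quad\text{for }n\ge10^6.
\end{align*}
\end{theorem}
\begin{proof}
Take $C=E$ and $L=\OO(nO)$, and note that $10^4\cdot3^4<10^6$. By Lemma \ref{Lem:Rank} and Theorem \ref{Thm:Local}, it suffices to find a local condition that forces $w(E/K_x)=w$. We follow \cite{LOT} in changing the signature. If $K$ has $r_2$ complex places, then
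\begin{align*}
w(E/K)=(-1)^{n-r_2}\prod_{\fp}w(E/K_\fp),
\end{align*}
where $\fp$ runs over the primes of $K$ above the primes of bad reduction of $E$. For each bad prime $p$, choose a small open set $\mathcal U_p$ on which $\Delta\ne0$. By Krasner's lemma we can arrange that $K_x\otimes\Q_p$ is constant on it. This fixes the product.

There are $n$ distinct real points of $E$ with sum zero. There are also $n-2$ distinct real points and a nonreal conjugate pair with sum zero. Neighbourhoods of these two divisors give $r_2=0$ and $r_2=1$, respectively. One of the two yields the sign $w$.
\end{proof}

Under the parity conjecture, the choice $w=w(E/\Q)$ gives the same lower bounds for rank growth by at least two. At a small cost in the exponent, any amount of rank growth can be obtained unconditionally.

\begin{theorem}\label{Thm:Abelian}
Let $\cA\ne0$ be an abelian variety over $\Q$ and let $R\ge1$. There is an integer $g\ge1$ such that, for every $n\ge2g+1$, there are $\gg X^{\frac12-\frac g{n+g-1}-\eps}$ $S_n$-fields $K$ with $|\disc K|\le X$ and $\rk\cA(K)\ge\rk\cA(\Q)+R$.
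\end{theorem}
\begin{proof}
If $\dim\cA^R=1$, take $C=\cA$. Otherwise, Bertini's theorem gives a curve $C\subset\cA^R$ through the origin that is a complete intersection of ample divisors. Let $a_1,\dots,a_R\colon C\to\cA$ be the projections.

Suppose that $\sum m_ia_i=0$ with $m\ne0$. Then $C$ lies in the kernel of a surjection $\cA^R\to\cA$. It is therefore disjoint from the pullback of a nonzero effective divisor that avoids the origin of $\cA$. This is impossible for a complete intersection of ample divisors. So the $a_i$ are independent, and Lemma \ref{Lem:Rank} and Theorem \ref{Thm:Local} apply.
\end{proof}

\subsection{Unramified extensions}
Bilu and Luca \cite{BL05} constructed $\gg X^{1/(2m(n-1))}$ fields of degree $n$ whose class number is divisible by a given $m$. Bilu and Gillibert \cite{BiG} obtain unramified extensions by specializing \'etale covers of curves in one-parameter families. We use their local argument, applied to a complete linear system.

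\begin{theorem}\label{Thm:Unram}
Let $\sG$ be a nontrivial finite group. There is an integer $g\ge1$ such that, for every $n\ge2g+1$, there are $\gg X^{\frac12-\frac g{n+g-1}-\eps}$ $S_n$-fields $K$ with $|\disc K|\le X$ that have a Galois extension with group $\sG$ unramified at all places.
\end{theorem}

Taking $\sG=(\Z/m\Z)^R$, we see that the class group has $m$-rank at least $R$ for $\gg X^{1/2-O_{m,R}(1/n)}$ $S_n$-fields.

\begin{proof}
We use the construction of Godeaux and Serre \cite{Ser58}. Let $\sG$ act on the projective space $\PP^M$ of three copies of its regular representation over $\Q$. The action is free outside a closed set of codimension at least two. Choose a rational point $y$ with trivial stabilizer, and let $Q$ be its image in $\PP^M/\sG$. Cut the quotient by $M-1$ general hypersurfaces of large degree through $Q$. This gives a curve $C$ that avoids the image of the nonfree locus. Its preimage $Y$ is a smooth complete intersection in $\PP^M$, and so it is geometrically connected. Thus $Y\to C$ is an \'etale $\sG$-cover over $\Q$, and $C$ has genus $g\ge1$.

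Take $L=\OO(nQ)$. The variety $\cD$ is a projective bundle over $C$, so $Y\times_C\cD$ is irreducible. It is finite over $\PP^r$. By Hilbert's irreducibility theorem, for $x$ outside a thin set the fibre of $Y$ over $P_x$ is the spectrum of a field. This field is a Galois extension of $K_x$ with group $\sG$.

For some integer $N$, the cover extends to an \'etale cover of projective schemes over $\Z[1/N]$. Hence the extension is unramified at all finite primes not dividing $N$. Let $v$ be the real place or a prime dividing $N$. By the inverse function theorem at $y$, the cover has an analytic section over a disc around $Q$, given by power series over $\Q_v$. Let $\mathcal U_v$ be a neighbourhood of the divisor $nQ$ so small that, for $x\in\mathcal U_v$, all geometric points of $D_x$ lie in this disc. For such $x$, the fibre has a point over every completion of $K_x$ above $v$. All places above $v$ therefore split completely. The result now follows from Theorem \ref{Thm:Local}.
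\end{proof}

\end{document}
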